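\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\NEbar}{\overline{NE}}

\title{Icosahedra, knots and the dual complex \\ of a log Calabi--Yau pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which triangulated spheres are dual complexes of projective log Calabi--Yau pairs, and show that not all of them are. A triangulated surface which occurs must have a vertex of degree at most 4, and this rules out the icosahedron. On the other hand, every triangulated disc is contained in the dual complex of a smooth projective log Calabi--Yau 3-fold pair, and every knot appears as a cycle of three edges in the dual complex of a smooth projective 4-fold pair. In particular, dual complexes need not be polytopal, or even shellable. The constructions use nontoric blowups to extend blowdowns of a boundary component to the ambient variety.
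\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The dual complex}

\begin{defn}
In this paper a \emph{log Calabi--Yau pair} is a dlt pair $(X,B)$, with $X$ a complex projective variety and $B$ an effective $\QQ$-divisor, such that $K_X+B\equiv0$. Write $\lfloor B\rfloor=\sum_v D_v$. The \emph{strata} are the irreducible components of the intersections of one or more of the $D_v$. The \emph{dual complex} $\sD(X,B)$ has one $k$-simplex for each stratum of codimension $k+1$, glued according to inclusions of strata.

A \emph{smooth pair} is a log Calabi--Yau pair $(X,D)$ in which $X$ is smooth and $D\in|{-K_X}|$ is a reduced simple normal crossing (snc) divisor.
\end{defn}

We say that a simplicial complex \emph{occurs} if it is isomorphic to the dual complex of some log Calabi--Yau pair. No condition is put on $\dim X$ or on the coefficients of $B$.

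\paragraph{The topological type.}
Up to PL homeomorphism, $\sD(X,B)$ depends only on the crepant birational class of the pair \cite{dfkx}. Koll\'ar \& Xu \cite[Question 4]{kx} asked whether it is always a finite quotient of a sphere, and proved this in low dimensions. For further cases and examples see \cite{mauri,brown}.

\paragraph{The combinatorial type.}
The problem of which \emph{triangulations} of a sphere occur is raised by Moraga in \cite[\S1.6]{moraga}. He notes that very little is known, and that toric varieties supply the normal fans of all smooth lattice polytopes. There are two extreme possibilities to decide.
\begin{enumerate}
\item Does every PL triangulation of a sphere occur?
\item Is every sphere that occurs the boundary of a polytope, as it is for toric pairs?
\end{enumerate}
We show that the answer to both is no, starting from the first dimension in which this is possible. (Every cycle occurs for a toric surface, and every simplicial 2-sphere is polytopal by Steinitz's theorem.)

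\begin{thm}\label{thm!main}\leavevmode
\begin{enumerate}
\item For every $d\geq2$ there is a polytopal simplicial $d$-sphere which does not occur.
\item For every $d\geq3$ there is a smooth pair whose dual complex is a simplicial $d$-sphere which is not shellable, is not polytopal, and does not underlie any complete simplicial fan.
\end{enumerate}
\end{thm}

\subsection{One obstruction and two constructions}

\subsubsection{Dimension 2 and the icosahedron}

Delaunay \cite{delaunay} used toric Mori theory to prove that a smooth 3-dimensional lattice polytope has a triangular or quadrilateral face (see also Ayzenberg's account \cite{ayzenberg}). That argument relies on two facts: the cone of curves is spanned by the 1-dimensional strata, and the boundary components are toric surfaces. Both fail for general pairs. Nevertheless the conclusion survives.

\begin{thm}\label{thm!obstruction}
If a simplicial triangulation of a closed surface occurs, then it has a vertex of degree at most $4$.
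\end{thm}

Thus the icosahedron does not occur, and nor does the dual of any fullerene. Projectivity is essential here, since Suyama \cite{suyama} showed that every simplicial 2-sphere with at most 18 vertices underlies a smooth complete fan.

This obstruction is global, and our next result says that in dimension 2 there is no local one.

\begin{thm}\label{thm!disc}
Every simplicial triangulation of a disc is a subcomplex of a simplicial $2$-sphere which is the dual complex of a smooth $3$-fold pair.
\end{thm}

Hence any simplicial 2-sphere can be made to occur by subdividing the interior of just one of its triangles, chosen in advance. The analogue of Theorem~\ref{thm!disc} for balls of dimension $d\geq3$ is false (Example~\ref{eg!higher}).

\subsubsection{Dimension 3 and knotted triangles}

The edges of a fan are straight, so a cycle of three of them is never knotted. The edges of a dual complex obey no restriction of this kind.

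\begin{thm}\label{thm!knot}
Let $\Gamma\subset S^3$ be a PL embedded finite graph without loops or multiple edges. Then there is a smooth $4$-fold pair $(X,D)$ with simplicial dual complex, and a homeomorphism $S^3\to\sD(X,D)$ which takes each edge of $\Gamma$ onto a single edge.
\end{thm}

In Theorems~\ref{thm!disc} and~\ref{thm!knot} the pair is crepant birational to a toric pair, and $X\setminus D$ contains a dense algebraic torus. So this behaviour is already present in the simplest crepant birational class.

\subsubsection{Extending blowdowns from the boundary}

Both constructions change one boundary component $V\subset X$ at a time. A blowup of $V$ obviously extends to $X$. A blowdown usually does not, because its fibres may have the wrong normal bundle and need not be extremal in $X$. We remove both difficulties by making further blowups inside $V$, beginning with nontoric blowups along general hypersurfaces. These leave $V$ unchanged and keep the pair smooth, projective and log Calabi--Yau. The result is Theorem~\ref{thm!extension}.

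\subsection{Summary}

In \S\ref{sect!pairs} we set up the birational operations that we need and prove the extension theorem. In \S\ref{sect!dim2} we prove Theorems~\ref{thm!obstruction} and~\ref{thm!disc}, and deduce Theorem~\ref{thm!main}(1). In \S\ref{sect!dim3} we prove Theorem~\ref{thm!knot} and deduce Theorem~\ref{thm!main}(2). We do not obtain a necessary and sufficient condition for a given sphere to occur.

\section{Log Calabi--Yau pairs and their modifications}\label{sect!pairs}

\subsection{Strata}

We use the following facts about a dlt pair $(X,B)$, for which see \cite[Theorems 4.16 and 4.19]{kollar}. The strata are exactly the log canonical centres. They are normal, and the pair is snc at their generic points. Each stratum $W$ carries an effective divisor $B_W$, obtained by repeatedly taking the different, such that $(W,B_W)$ is dlt and $K_W+B_W\sim_\QQ(K_X+B)|_W$. The strata of $(W,B_W)$ are the strata of $(X,B)$ properly contained in $W$.

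So each stratum of a log Calabi--Yau pair is a log Calabi--Yau pair, whose dual complex is the link of the corresponding cell. We call the components of $\lfloor B_W\rfloor$ the \emph{boundary divisors} of $W$. We pass freely between strata and cells.

A cell of a dual complex always has distinct vertices, but two cells can have the same vertex set. The complex is simplicial exactly when every nonempty intersection of the $D_v$ is irreducible.

\subsection{Toric and nontoric blowups}

\begin{defn}
Let $(X,D)$ be a smooth pair. An \emph{elementary blowup} is one of the following.
\begin{enumerate}
\item A \emph{toric blowup} has as its centre a stratum of codimension at least 2. The new boundary is the reduced total transform of $D$.
\item A \emph{nontoric blowup} has as its centre a smooth prime divisor $Z$ in a stratum $W$, such that $Z+D_W$ is reduced and snc. The new boundary is the strict transform of $D$.
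\end{enumerate}
\end{defn}

When $W$ is a divisor, nontoric blowups are the operation by which Gross, Hacking \& Keel \cite{ghk-cluster} build cluster varieties from toric varieties. As in Ducat \cite[\S2.2]{ducat}, we allow arbitrary hypersurfaces as centres, and not only binomial ones.

An elementary blowup is crepant and gives a smooth pair. To see this in the nontoric case, take local coordinates in which
\[ D=\{x_1\cdots x_k\,y_1\cdots y_l=0\},\qquad Z=\{x_1=\cdots=x_k=z=0\}. \]
The exceptional divisor has discrepancy $k$ over $X$ and multiplicity $k$ in the pullback of $D$, and it has simple normal crossings with the strict transform of $D$. A nontoric blowup does not change the dual complex. A toric blowup changes it by a stellar subdivision.

\begin{defn}
A \emph{modification} is a finite sequence of birational maps between smooth pairs, each of which is either an elementary blowup, or the blowdown of an elementary blowup whose centre has codimension 2. It \emph{keeps} a stratum, or the corresponding cell, if each step is an isomorphism at the generic point of the transform of that stratum.
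\end{defn}

Note that all of the varieties in such a sequence are projective. A modification induces a PL homeomorphism of dual complexes which is the identity on the cells that it keeps.

We call a smooth pair of dimension $n$ \emph{spherical} if its dual complex is a PL $(n-1)$-sphere. Smooth projective toric pairs are spherical, and the property passes to boundary components and to modifications.

We will let our dual complexes become nonsimplicial during a construction, since this can be repaired at the end.

\begin{lem}\label{lem!simplicial}
Let $(X,D)$ be a smooth pair and let $\Sigma\subset\sD(X,D)$ be a subcomplex which is simplicial. There is a sequence of toric blowups which keeps $\Sigma$ and makes the dual complex simplicial.
\end{lem}

\begin{proof}
Enlarge $\Sigma$ by adding all vertices. Subdivide the cells not in $\Sigma$ in order of decreasing dimension. Each resulting cell is the join of a (possibly empty) cell $\sigma\in\Sigma$ with the barycentres of a chain of cells $\tau_1<\cdots<\tau_k$ which contain $\sigma$ and are not in $\Sigma$. Such a cell is determined by its vertices.
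\end{proof}

\subsection{Modifications of surfaces}

The boundary of a spherical surface pair is a cycle of smooth rational curves, and the surface is rational. A boundary curve of self-intersection 0 can be used to remove its neighbours, by means of the classical elementary transformations.

\begin{lem}\label{lem!close}
Let $(S,D_S)$ be a spherical surface pair, and let $a\neq b$ be two vertices of its dual complex. Suppose that one of the two open arcs between $a$ and $b$ contains a vertex whose curve $C$ has $C^2=0$. Then there is a modification which replaces this arc by a single edge, and keeps all cells outside it.
\end{lem}

\begin{proof}
The cycle has at least three components, so the two neighbours $C',C''$ of $C$ are distinct. Blow up $C\cap C'$ and contract the strict transform of $C$. This replaces $C$ by a new curve of self-intersection 0, which we still call $C$. It lowers $(C')^2$ by one and raises $(C'')^2$ by one. Using the other node has the opposite effect.

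If $C'$ is not $D_a$ or $D_b$, use these moves to arrange that $(C')^2=-1$, and contract $C'$. Now $C^2=1$, and a nontoric blowup at a point of $C$ restores $C^2=0$. Repeat this, on both sides, until the neighbours of $C$ are $D_a$ and $D_b$. Finally make one more nontoric blowup on $C$ and contract $C$.
\end{proof}

\begin{lem}\label{lem!join2}
Let $a\neq b$ be two vertices in the dual complex of a spherical surface pair. There is a modification which keeps $a$ and $b$, after which they are joined by an edge.
\end{lem}

\begin{proof}
By \cite[Proposition 1.3]{ghk}, after toric blowups the pair is obtained from a smooth toric pair by nontoric blowups. So we may assume that it is toric, and regard $a,b$ as primitive vectors in $\ZZ^2$. Choose an open halfplane bounded by $\RR a$ which does not contain $b$, and a vector $u$ in it such that $a,u$ is a basis of $\ZZ^2$.

There is a smooth complete fan which has $a,-a,b,u$ among its rays, and in which $u$ is the only ray in this halfplane. Its curve $D_u$ has $D_u^2=0$. Any two smooth complete fans in $\RR^2$ are related through a common refinement by toric blowups, so we can reach this fan while keeping $a$ and $b$. Now apply Lemma~\ref{lem!close}.
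\end{proof}

\subsection{The extension theorem}

Say that a vertex $v$ has \emph{no double edges} if $D_v\cap D_u$ is irreducible or empty for every $u\neq v$.

\begin{thm}\label{thm!extension}
Let $(X,D)$ be a smooth pair, let $v$ be a vertex with no double edges, and put $V=D_v$. For every modification $\varphi\colon V\dashrightarrow V'$ of the pair $(V,D_V)$ there is a modification $\Phi\colon X\dashrightarrow X'$ such that
\begin{enumerate}
\item $\Phi$ keeps $V$, the transform of $V$ is $V'$, and $\Phi|_V=\varphi$;
\item $\Phi$ restricts to an open embedding $X\setminus V\hookrightarrow X'\setminus V'$;
\item $\Phi$ keeps every stratum not contained in $V$, and every stratum of $V$ which is kept by $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
In the construction below, a new edge at $v$ arises only from a toric blowup with centre in $V$, and it is then the only edge from $v$ to the new vertex. So $v$ never acquires a double edge, and it suffices to treat a single step of $\varphi$.

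Suppose that this step is an elementary blowup of $V$. Its centre is also the centre of an elementary blowup of $X$, of the same type, and we take this for $\Phi$.

So suppose that $\varphi\colon V\to V'$ contracts a divisor $F$ to a centre $Y$ of codimension 2. Let $f$ denote any fibre of the $\PP^1$-bundle $F\to Y$. There are two cases.
\begin{itemize}
\item In the \emph{toric case}, $F$ is a boundary divisor of $V$. Exactly two boundary divisors of $V$ have positive degree on $f$, and they meet $F$ in disjoint sections. They are cut out by components $D_a$ and $D_b$ of $D$, and $a\neq b$ because $v$ has no double edges.
\item In the \emph{nontoric case}, $F+D_V$ is reduced and snc. Exactly one boundary divisor $V\cap D_a$ has positive degree on $f$, and it meets $F$ in a section.
\end{itemize}
In both cases $F$ is the centre of an elementary blowup of $X$.

Until Step 4 we only blow up divisors of $V$. This does not change $(V,D_V)$, and we keep the same names for the transforms of $X$, $D$, $V$ and $F$ from one step to the next. We use the contraction theorem \cite[Theorem 3.25]{km} in the following form.
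\begin{quote}
$(\dagger)$ Let $X\to T$ be a morphism to a projective variety, and let $R\subset\NEbar(X/T)$ be an extremal ray with $D_a\cdot R>0$. Then $R$ can be contracted over $T$, and the target is projective.
\end{quote}
Indeed, $R$ is negative for the klt pair $\big(X,(1-\delta)(D-D_a)\big)$ when $0<\delta\ll1$.

\medskip\noindent\emph{Step 1: extending a line bundle.}
Let $A$ be very ample on $V'$. By Bertini's theorem, a general member of $|\varphi^*A|$ is the centre of a nontoric blowup of $X$. Blow it up. The exceptional divisor gives a line bundle $L$ on $X$ with $L|_V\cong\varphi^*A$.

\medskip\noindent\emph{Step 2: making $f$ extremal.}
Choose a general very ample divisor $H$ on $X$ such that $H-V$ is also very ample. Let $\pi\colon\widetilde X\to X$ be the nontoric blowup of $V\cap H$, with exceptional divisor $E$. Put
\[ M=\pi^*H-E\sim\widetilde H\sim\pi^*(H-V)+\widetilde V. \]
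The strict transforms $\widetilde H$ and $\widetilde V$ are disjoint. Hence $|M|$ is basepoint free, $M$ is trivial on $\widetilde V$, and $-\widetilde V|_{\widetilde V}$ is ample.

If a curve $\gamma\not\subset\widetilde V$ had $M\cdot\gamma=0$, then $\pi^*(H-V)\cdot\gamma=\widetilde V\cdot\gamma=0$. But the curves contracted by $\pi$ have degree 1 on $\widetilde V$, so there is no such $\gamma$. Renaming $\widetilde X$ as $X$ and pulling back $L$, we obtain a morphism $X\to X_0$ to a projective variety which contracts precisely the curves in $V$.

The cone $\NEbar(X/X_0)$ is the image of $\NEbar(V)$. On it, $L$ is nonnegative and vanishes exactly on $\RR_{\geq0}[f]$. So this ray is extremal, and the only curves in it are the fibres $f$. By $(\dagger)$ the following holds for some integer $t\geq1$.
\begin{quote}
$(\mathrm E_t)$ We have $V\cdot f=-t$, and there is a birational morphism $X\to T$ to a normal projective variety whose positive-dimensional fibres are exactly the curves $f$.
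\end{quote}

\noindent\emph{Step 3: correcting the normal bundle.}
Assume $(\mathrm E_t)$. The restriction of $N_{F/X}$ to $f$ is an extension of $N_{V/X}|_f=\sO(-t)$ by $N_{F/V}|_f=\sO(-1)$. It splits, since $H^1(\PP^1,\sO(t-1))=0$.

Let $X_1\to X$ be the elementary blowup of $F$, with exceptional divisor $P$, and let $V_1\cong V$ be the strict transform of $V$. The positive-dimensional fibres of $X_1\to T$ are the fibres of $P\to Y$, which are Hirzebruch surfaces $\mathbb F_{t-1}$. In each of these, $V_1$ cuts out a section $f_1$ lying over $f$, and
\[ P\cdot f_1=-1,\qquad V_1\cdot f_1=1-t. \]
Thus $f_1$ is a section of minimal self-intersection $1-t$.

It follows that $\NEbar(X_1/T)$ is spanned by $f_1$ and by a fibre $e$ of $P\to F$. These two classes are independent, since the pullback of $D_a$ has degree 1 on $f_1$ and degree 0 on $e$. This pullback is also the strict transform of $D_a$, so by $(\dagger)$ we can contract the ray spanned by $f_1$.

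If $t\geq2$, then the only curves in this ray are the negative sections $f_1$. So $X_1$ satisfies $(\mathrm E_{t-1})$. By repeating the blowup we may therefore assume that $t=1$.

\medskip\noindent\emph{Step 4: the blowdown.}
Form $X_1$ as in Step 3, now with $t=1$. The fibres of $P\to Y$ are copies of $\PP^1\times\PP^1$, with rulings $e$ and $f_1$, and
\[ K_{X_1}\cdot f_1=K_V\cdot f-V\cdot f+P\cdot f_1=-1. \]
So the contraction $q\colon X_1\to X'$ of the ray spanned by $f_1$ is a birational $K$-negative extremal contraction of a smooth projective variety, with fibres of dimension at most 1. By a theorem of Ando (\cite{ando}, see also \cite[Theorem 1.2]{wisniewski}), such a contraction is the blowup of a smooth variety $X'$ along a smooth subvariety $Y'$ of codimension 2. Its exceptional divisor is $P$.

Let $D'\in|{-K_{X'}}|$ be the pushforward of the boundary. We check that $D'$ is snc at a point $p\in Y'$. Put $\ell=q^{-1}(p)$. The boundary components of $X_1$, other than $P$, which meet $\ell$ are of two kinds.
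\begin{itemize}
\item The pullback of $D_a$ meets each $\PP^1\times\PP^1$ in one ruling $e$, so it meets $\ell$ transversely in one point. Its image therefore contains $Y'$, and has a local equation which is nonzero in the conormal space of $Y'$ at $p$. In the toric case the same holds for $D_b$. The two conormal vectors are then independent, because the two points of $\ell$ are distinct.
\item All the others have degree 0 on $\ell$. (This includes $V_1$ and, in the toric case, the transform of the second component containing $F$.) Each of them is the pullback of its image in $X'$. Their sum restricts to an snc divisor on $P$, and $P\to Y'$ is smooth and surjective. So the local equations of their images restrict to part of a coordinate system on $Y'$ at $p$.
\end{itemize}
Taken together, these equations form part of a coordinate system on $X'$ at $p$. Hence $(X',D')$ is a smooth pair, and $q$ is a toric blowup in the toric case and a nontoric blowup in the nontoric case.

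The variety $q(V_1)$ is smooth, and the birational morphism $V\cong V_1\to q(V_1)$ contracts exactly the curves $f$. So this morphism is $\varphi$, which proves (1). Every centre and every exceptional divisor lies over $V$, which proves (2). Steps 1 and 2 keep all strata, and Steps 3 and 4 keep all strata not contained in $F$, which proves (3).
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.9,font=\small]
\foreach \s in {0,5,10}{
  \begin{scope}[xshift=\s cm]
  \draw[thick] (0,0) node[below]{$v$} -- (-1.3,1) node[left]{$a$} -- (0,3) node[above]{$u$} -- (1.3,1) node[right]{$b$} -- cycle;
  \end{scope}}
\draw (0,0) -- (0,3);
\begin{scope}[xshift=5cm]
  \draw (0,0) -- (0,3);
  \foreach \h in {1,1.65,2.3}{\draw (-1.3,1) -- (0,\h) -- (1.3,1); \fill (0,\h) circle (2pt);}
\end{scope}
\begin{scope}[xshift=10cm]
  \draw (0,1.65) -- (0,3) (-1.3,1) -- (1.3,1);
  \foreach \h in {1.65,2.3}{\draw (-1.3,1) -- (0,\h) -- (1.3,1); \fill (0,\h) circle (2pt);}
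\end{scope}
\draw[->] (2.1,1.5) -- (2.9,1.5);
\draw[->] (7.1,1.5) -- (7.9,1.5);
\end{tikzpicture}
\caption{The effect of Steps 3 and 4 on the dual complex of a 3-fold, when $F=D_v\cap D_u$ and $t=3$. The vertex $u$ is removed from the link of $v$, at the cost of $t-1$ new vertices outside it.}
\end{center}
\end{figure}

\begin{rmk}
Making a divisor contractible by blowing up a hyperplane section of it, as in Step 2, is a well-known device. For a use of it with log Calabi--Yau pairs, see \cite[Lemma 4.14]{bfpt}. For 3-folds, Step 4 is an Atiyah flop, and its two cases correspond to the elementary modifications of types II and I for Kulikov degenerations \cite{kulikov}. Such flops can destroy projectivity, and the purpose of Steps 1--3 is to produce one which does not.
\end{rmk}

\section{Dimension 2: the icosahedron}\label{sect!dim2}

\subsection{The first contraction that affects a stratum}\label{sect!first}

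Let $(X,B)$ be a log Calabi--Yau pair, of any dimension, whose dual complex $\Delta$ is a simplicial triangulation of a closed surface. Put $D=\lfloor B\rfloor$. For a projective morphism $g$ with connected fibres, let $\Ex(g)$ be the union of its positive-dimensional fibres. This is a closed set. We say that $g$ has \emph{fibre type} if $\Ex(g)$ is the whole source.

\begin{lem}\label{lem!mmp}
Without changing $\Delta$, we may assume that $X$ is $\QQ$-factorial and has an extremal ray $R$, with $D\cdot R>0$, whose contraction $g\colon X\to T$ is such that $\Ex(g)$ contains a stratum.
\end{lem}

\begin{proof}
A small $\QQ$-factorialisation \cite[Corollary 1.37]{kollar} is an isomorphism over the smooth locus, so it does not change $\Delta$. For $0<\varepsilon\ll1$ the pair $(X,B-\varepsilon D)$ is then klt, and $K_X+B-\varepsilon D\equiv-\varepsilon D$ is not pseudoeffective. By \cite[Corollary 1.3.3]{bchm}, some minimal model program for this pair ends with a Mori fibre space. Every step contracts a $D$-positive ray and is crepant for $(X,B)$.

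Suppose that the exceptional locus of a step contains no stratum. Then the step is an isomorphism at the generic point of every log canonical centre. The two pairs have the same log canonical places, so the new log canonical centres are the transforms of the old ones. Hence the new pair is dlt with the same dual complex. Stop at the first contraction for which this supposition fails. At the latest, this is the Mori fibre space.
\end{proof}

Fix such a $g$. If $V$ is a stratum, or $V=X$, let $g_V\colon V\to T_V$ be the Stein factorisation of $g|_V$. Since $\Delta$ is simplicial, the boundary divisors of $V$ are the nonzero restrictions $G_u=D_u|_V$ with $V\not\subset D_u$. In particular they are $\QQ$-Cartier.

Call $D_u$ and $G_u$ \emph{positive} if $D_u\cdot R>0$. A positive $G_u$ is $g_V$-ample, so it meets every contracted curve in $V$. Conversely, $G_u$ is positive if it meets some contracted curve in $V$ without containing it.

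\begin{lem}\label{lem!disjoint}
Suppose that $g_V$ has fibre type. If $G$ and $G'$ are disjoint boundary divisors of $V$ and $G$ is positive, then $G'$ is positive and all fibres of $g_V$ have dimension $1$.
\end{lem}

\begin{proof}
Every contracted curve meets $G$, so none is contained in $G'$. There is a contracted curve through any point of $G'$, so $G'$ is positive. A fibre of dimension at least 2 would now meet $G'$ in a set containing a curve, which is impossible.
\end{proof}

The next lemma is a form of the Koll\'ar--Shokurov connectedness principle.

\begin{lem}\label{lem!connected}
Let $G$ be a sum of distinct boundary divisors of $V$, and let $F$ be a fibre of $g_V$. Suppose that either
\begin{enumerate}
\item some boundary divisor of $V$ which is not in $G$ is positive, or
\item $g_V$ is birational, and the boundary divisors which are not in $G$ are disjoint from $F$.
\end{enumerate}
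Then $G\cap F$ is connected or empty. If it is a single point, then $G\to T_V$ is a closed embedding over a neighbourhood of $g_V(F)$.
\end{lem}

\begin{proof}
Let $N=\sum\varepsilon_uG_u$, summed over the boundary divisors not in $G$, with rational coefficients $0<\varepsilon_u<1$. In case (1) we choose them so that $N$ is $g_V$-ample. In case (2) we shrink $T_V$ around $g_V(F)$ so that $N=0$. Either way, $N$ is nef and big over $T_V$.

Put $\Theta=B_V-G-N$. Then $(V,\Theta)$ is klt, and the $\QQ$-Cartier Weil divisor $-G$ satisfies
\[ -G-(K_V+\Theta)\equiv N. \]
By relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-5 and Remark 1-2-6]{kmm} we have $R^1(g_V)_*\sO_V(-G)=0$. So $\sO_{T_V}\to(g_V)_*\sO_G$ is surjective. This says that the finite part of the Stein factorisation of $G\to T_V$ is a closed embedding, and both claims follow.
\end{proof}

\begin{lem}\label{lem!degree}
Suppose that $V=D_v$ has a positive boundary divisor, and that $g_V$ has fibre type. Then $v$ has degree at most $4$.
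\end{lem}

\begin{proof}
List the boundary divisors of $V$ in cyclic order as $G_0,\ldots,G_{k-1}$, with $G_0$ positive. If $k\geq5$, then $G_2$ and $G_3$ are both disjoint from $G_0$, so both are positive by Lemma~\ref{lem!disjoint}. As $G_3$ is positive, Lemma~\ref{lem!connected}(1) says that $G_0+G_2$ meets each fibre in a connected set. But $G_0$ and $G_2$ are disjoint and both meet every fibre, which is a contradiction.
\end{proof}

\subsection{Finding a vertex of small degree}

\begin{proof}[Proof of Theorem~\ref{thm!obstruction}]
We keep the notation of \S\ref{sect!first}, and look for a component to which Lemma~\ref{lem!degree} applies. Every stratum contains one of codimension 3, so there is a stratum
\[ Z=D_1\cap D_2\cap D_3\subset\Ex(g). \]
No other component of $D$ meets $Z$.

Among $X$ and the strata containing $Z$, let $V$ be minimal subject to $Z\subset\Ex(g_V)$. Let $r\in\{0,1,2,3\}$ be the codimension of $Z$ in $V$. We number the $D_i$ so that $G_1,\ldots,G_r$ are the boundary divisors of $V$ which contain $Z$.

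Let $x\in Z$ be a general point. Some contracted curve in $V$ passes through $x$. By minimality, no contracted curve through $x$ lies in any of $G_1,\ldots,G_r$. Hence these $r$ divisors are all positive.

\medskip\noindent\emph{The case $r\geq2$.}
If $r=2$ and $g_V$ has fibre type, then Lemma~\ref{lem!degree} applies to $V=D_3$ and we are done. We show that the remaining possibilities cannot happen.

Let $G=G_1+G_2$, and let $F$ be the fibre of $g_V$ through $x$. If $r=3$, then $G_3$ is positive and Lemma~\ref{lem!connected}(1) applies. Suppose that $r=2$ and $g_V$ is birational. Any other boundary divisor which meets $F$ is positive, because $F$ is connected and that divisor does not contain $x$. So one of the two cases of Lemma~\ref{lem!connected} applies here as well.

Thus $G\cap F$ is connected. It has $x$ as an isolated point, so $G\cap F=\{x\}$, and $G\to T_V$ is a closed embedding near $x$. But $V$ is smooth at $x$ and the divisor $G$ is singular there, so $G$ and $V$ have the same Zariski tangent space at $x$. Therefore $g_V$ is unramified at $x$, contradicting $x\in\Ex(g_V)$.

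\medskip\noindent\emph{The case $r\leq1$.}
If $r=1$, then $D_1$ is positive. If $r=0$, then $Z$ contains a contracted curve. Since $D\cdot R>0$, some positive component of $D$ meets this curve, and we may again assume that it is $D_1$. In both cases put $W=D_2\cap D_3$. Then $Z$ is a positive boundary divisor of $W$, and $Z\subset\Ex(g_W)$.

If $g_W$ were birational, $Z$ would be an effective exceptional divisor which is relatively ample. This contradicts the negativity lemma \cite[Lemma 3.39]{km}, so $g_W$ has fibre type. As $\Delta$ is a closed surface, $W$ has exactly one other boundary divisor $Z'$, and it is disjoint from $Z$. By Lemma~\ref{lem!disjoint}, $Z'$ is positive and the fibres of $g_W$ are curves.

Since $W$ is normal, a general fibre $C$ is a smooth curve in the smooth locus of $W$, with trivial normal bundle. We have
\[ -\deg K_C=B_W\cdot C\geq Z\cdot C+Z'\cdot C\geq2. \]
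So $C\cong\PP^1$, we have $Z\cdot C=Z'\cdot C=1$, and $C$ is disjoint from the support of $B_W-Z-Z'$.

We claim that $D_2$ and $D_3$ are smooth along $C$. If $D_3$ is singular along a prime divisor of $W$, then that divisor has positive coefficient in the different $B_W$, by \cite[Proposition 16.6]{flips}. It is not $Z$ or $Z'$, since the pair is snc at their generic points. So $C$ misses it. A general $C$ also misses any given subset of codimension at least 2 in $W$. This proves the claim for $D_3$, and $D_2$ is treated in the same way.

It follows that
\[ m_2:=D_2\cdot C=\deg N_{W/D_3}|_C\qquad\text{and}\qquad m_3:=D_3\cdot C=\deg N_{W/D_2}|_C \]
are \emph{integers}. Since
\[ 0<D\cdot C=2+m_2+m_3, \]
one of them is nonnegative, say $m_2$. The normal bundle of $C$ in $D_3$ is an extension of $\sO(m_2)$ by a trivial bundle, so $C$ is a free rational curve in the smooth locus of $D_3$. Its deformations sweep out a dense subset of $D_3$, and they are all contracted by $g$. Thus $g_{D_3}$ has fibre type. The boundary divisor $D_1\cap D_3$ is positive, so Lemma~\ref{lem!degree} applies to $D_3$.
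\end{proof}

If a simplicial complex occurs then so do all of its links, by adjunction. This carries the obstruction into higher dimensions.

\begin{eg}\label{eg!higher}
Let $I$ be the boundary of the icosahedron, in which every vertex has degree 5. For $d\geq2$, the $(d-2)$-fold suspension of $I$ is a polytopal $d$-sphere, since it is the boundary of an iterated bipyramid. It is equal to $I$ or has $I$ as a link, so it does not occur. This proves Theorem~\ref{thm!main}(1).

For $d\geq3$ the obstruction is local. The join of $I$ with a $(d-3)$-simplex is a $d$-ball. Any simplicial $d$-sphere containing this ball has $I$ as a link, and so does not occur.
\end{eg}

\begin{eg}
Consider a projective degeneration $\mathcal X$ of Calabi--Yau varieties over a curve, with reduced central fibre $\mathcal X_0$, such that $(\mathcal X,\mathcal X_0)$ is dlt and $K_{\mathcal X}+\mathcal X_0$ is numerically trivial over the base. Each component of $\mathcal X_0$ is a log Calabi--Yau pair. So the dual complex of $\mathcal X_0$ is never the boundary of the 600-cell, whose vertex links are icosahedra.
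\end{eg}

\subsection{Every disc is contained in a dual complex}

We build the disc one triangle at a time. To complete the link of a vertex by Lemma~\ref{lem!close}, we need a curve of self-intersection 0 on the corresponding surface. We therefore set one aside as soon as the vertex is created.

\begin{defn}
Let $(X,D)$ be a spherical 3-fold pair and let $w$ be a vertex of a subcomplex $\Sigma\subset\sD(X,D)$. A \emph{reserve} at $w$ is a boundary curve of $D_w$ which has self-intersection 0 in $D_w$, and is disjoint from $D_{w'}$ for every other vertex $w'$ of $\Sigma$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm!disc}]
A triangulated disc is shellable (see \cite[Lecture 8]{ziegler}). So it can be built from the empty complex by a sequence of the following two operations on a simplicial complex $\Sigma$.
\begin{enumerate}
\item Add the cone $w*\sigma$, where $w$ is a new vertex. In the first three operations $\sigma=\Sigma$ is empty, a vertex and an edge. After that $\Sigma$ is a disc and $\sigma$ is an edge of $\partial\Sigma$.
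\item Add a triangle $avb$, where $va$ and $vb$ are edges of $\partial\Sigma$ and $ab$ is not an edge of $\Sigma$. This makes $v$ an interior vertex.
\end{enumerate}
Start from $\PP^3$ with its toric boundary. We show by induction that, after a modification, $\Sigma$ is a subcomplex of $\sD(X,D)$ with a reserve at every vertex that has not yet been made interior.

\medskip\noindent\emph{Operation (1).}
Choose a triangle of $\sD(X,D)$ which contains $\sigma$, is not in $\Sigma$, and whose point $p\in X$ lies on no reserve. If $\sigma$ is an edge, the last condition is automatic, since $p$ lies on the divisors of two vertices of $\Sigma$. If $\sigma$ is a vertex, its surface has five boundary nodes (as constructed below), and only two of them lie on the reserve.

Blow up $p$, and let $w$ be the new vertex. Then $\Sigma\cup(w*\sigma)$ is a subcomplex, $w$ has no double edges, and $D_w$ is $\PP^2$ with its toric boundary. Write the rays of its fan as $(1,0),(0,1),(-1,-1)$, in such a way that $w*\sigma$ corresponds to a face of the positive quadrant.

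Modify $D_w$ by inserting the rays $(-1,0)$, $(-1,1)$, $(0,-1)$, $(1,-1)$ in that order, and then removing $(-1,-1)$ and $(0,-1)$ in that order. Each step is a toric blowup or blowdown which keeps the positive quadrant. The resulting fan has rays
\[ (1,0),\quad(0,1),\quad(-1,1),\quad(-1,0),\quad(1,-1). \]
Extend this modification to $X$ by Theorem~\ref{thm!extension}. All cells of $\Sigma\cup(w*\sigma)$ are kept.

The curve of the ray $(-1,0)$ has self-intersection 0. It and its two neighbours are cut out on $D_w$ by newly created exceptional divisors, so it is a reserve at $w$. The old reserves lie in $X\setminus D_w$, so they remain reserves by Theorem~\ref{thm!extension}(2).

\medskip\noindent\emph{Operation (2).}
First blow up the curves corresponding to the edges at $v$ which are not in $\Sigma$. This keeps $\Sigma$, and changes neither the surface pair $D_v$ nor the open set $X\setminus D_v$. Since $\Sigma$ is simplicial, $v$ now has no double edges.

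The link of $v$ in $\Sigma$ is a closed arc from $a$ to $b$ in the dual complex of $D_v$. The curve which was the reserve at $v$ lies in the complementary open arc. Apply Lemma~\ref{lem!close} to this open arc, and extend the modification to $X$ by Theorem~\ref{thm!extension}. This keeps $\Sigma$, and creates a new triangle with sides $va$ and $vb$. Its third side joins $a$ to $b$, so it is not in $\Sigma$. Adding this triangle gives the required subcomplex. The other reserves lie in $X\setminus D_v$, and so are unaffected.

\medskip
Once the whole disc has been built, we apply Lemma~\ref{lem!simplicial}.
\end{proof}

\section{Dimension 3: knotted triangles}\label{sect!dim3}

\subsection{Shortening a path}

The map $\Phi$ of Theorem~\ref{thm!extension} is itself a modification, so the theorem can be applied repeatedly to pass from a surface to a variety of any dimension.

\begin{lem}\label{lem!shortcut}
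Let $(X,D)$ be a spherical pair of dimension $n$.
\begin{enumerate}
\item Suppose that $n\geq2$, and that $a\neq b$ are two vertices. There is a modification which keeps $a$ and $b$, after which they are joined by an edge.
\item Suppose that $n\geq3$, and that $\Gamma\subset\sD(X,D)$ is a subgraph without multiple edges. Let $v$ be a vertex which lies on exactly two edges $va,vb$ of $\Gamma$. There is a modification which keeps $\Gamma$ and is an open embedding on $X\setminus D$, after which these two edges are sides of a $2$-cell.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=2$, statement (1) is Lemma~\ref{lem!join2}. Let $n\geq3$ and assume (1) in dimension $n-1$.

To prove (2), blow up the strata corresponding to all edges at $v$ other than $va$ and $vb$. This keeps $\Gamma$, and afterwards $v$ has no double edges. The edges $va$ and $vb$ give two distinct vertices in the dual complex of the spherical pair $D_v$. By induction, some modification of $D_v$ keeps these two vertices and joins them by an edge.

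Extend it to $X$ by Theorem~\ref{thm!extension}. The only cells of $\Gamma$ whose strata lie in $D_v$ are $v$, $va$ and $vb$, so $\Gamma$ is kept. The edge in the link of $v$ is the required 2-cell.

To prove (1) in dimension $n$, choose a path of edges from $a$ to $b$ without repeated vertices. If it has more than one edge, apply (2) at an interior vertex of the path, and replace the two edges there by the third side of the 2-cell. This shortens the path, and we repeat until one edge remains.
\end{proof}

\subsection{Every graph is contained in a dual complex}

\begin{proof}[Proof of Theorem~\ref{thm!knot}]
Regard $S^3$ as the sphere of rays in $\RR^4$. After an isotopy, $\Gamma$ is a polygonal graph with rational vertices in the affine chart $\{x_0=1\}$. Choose an arrangement of rational hyperplanes through the origin, including the coordinate hyperplanes, such that the cone over each segment and each vertex of $\Gamma$ is a union of its faces. The fan of this arrangement is projective, and it has a smooth projective refinement \cite[Theorem 11.1.9]{cls}. We get a smooth toric pair whose dual complex contains a subdivision $\Gamma_1$ of $\Gamma$.

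Suppose that $v$ is a vertex of $\Gamma_1$ which is not a vertex of $\Gamma$, and let $a,b$ be its two neighbours. Since $\Gamma$ has no loops or multiple edges, $a$ and $b$ are distinct and are not adjacent in $\Gamma_1$. Apply Lemma~\ref{lem!shortcut}(2). The induced PL homeomorphism of dual complexes is the identity on $\Gamma_1$, so the embedding type of $\Gamma_1$ does not change.

We now have a 2-cell $\tau$ with sides $va$ and $vb$. Its third side $e$ joins $a$ to $b$, so it is not an edge of $\Gamma_1$. Thus $\tau$ is an embedded triangle which meets $\Gamma_1$ exactly in $va\cup vb$. Replacing $va\cup vb$ by $e$ is the usual triangle move of knot theory. It is realised by a PL homeomorphism of the sphere which fixes the rest of $\Gamma_1$.

This gives a subdivision of $\Gamma$ with the same embedding type and one vertex fewer. After finitely many repetitions each edge of $\Gamma$ is a single edge, and we finish by applying Lemma~\ref{lem!simplicial}.
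\end{proof}

In this proof, and in the proof of Theorem~\ref{thm!disc}, we start from a toric pair and every operation is an open embedding on $X\setminus D$. So the original torus survives as an open subset of the interior, as claimed in the introduction.

\subsection{The trefoil}

\begin{eg}
Take $\Gamma$ to be a cycle of three edges embedded as a trefoil, or as any other nontrivial knot. Let $(X,D)$ be the 4-fold pair given by Theorem~\ref{thm!knot}, and let $\Delta$ be its dual complex.

Hachimori \& Ziegler \cite{hz} proved that a simplicial 3-sphere containing a nontrivial knot made of three edges is not constructible, and hence not shellable. Boundaries of polytopes are shellable by the theorem of Bruggesser \& Mani \cite[Lecture 8]{ziegler}, so $\Delta$ is not polytopal. Nor does $\Delta$ underlie a complete simplicial fan in $\RR^4$, projective or otherwise. If it did, the three rays of $\Gamma$ would lie in a hyperplane, so $\Gamma$ would lie in a great 2-sphere and be unknotted.

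For $d>3$, take the product of $(X,D)$ with $d-3$ copies of $(\PP^1,0+\infty)$. This is a smooth pair whose dual complex is the $(d-3)$-fold suspension of $\Delta$, which has $\Delta$ as a link. Links in a shellable complex are shellable, and links in the complex of a complete simplicial fan again underlie such fans. So this $d$-sphere has none of the three properties either, which proves Theorem~\ref{thm!main}(2).
\end{eg}

\end{document}
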